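\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\wJ}{\widehat{J}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Jumping lines and the vector product of syzygies]
{On jumping lines and the vector product of Jacobian syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a reduced complex plane curve whose bundle of logarithmic vector fields is not stable. Refining a result of Schwarzenberger, Dimca and Sticlaru showed that the order of a jumping line is the length of its intersection with the scheme defined by the Bourbaki ideal of $C$. We give a short, self-contained proof of their theorem, based on the vector product of two syzygies and the greatest common divisor of two binary forms. Their results on the Bourbaki ideal, and on the Jacobian module in the non-stable case, follow along the way.
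\end{abstract}

\maketitle

\section{Introduction}

Fix a square-free form $f$ of degree $d$ in $S=\C[x,y,z]$, with gradient $\nabla f=(f_x,f_y,f_z)$, and let $C$ be the curve it defines in $X=\PP^2$. The Jacobian syzygies of $f$ form a graded module
$$AR(f)=\{\rho\in S^3 : \rho\cdot\nabla f=0\},$$
and $r=mdr(f)$ stands for the least degree of a nonzero one. The associated sheaf $E_C$ is a rank two vector bundle, and $E_C(1)$ is the bundle $T\langle C\rangle$ of logarithmic vector fields. On a line $L$ it decomposes as
$$E_C|_L\simeq\OO_L(-d_1^L)\oplus\OO_L(-d_2^L),\qquad d_1^L\le d_2^L,$$
and $(d_1^L,d_2^L)$ is its {\it splitting type} along $L$. Put $o(L)=d_1^{L_0}-d_1^L$, with $L_0$ a generic line. When $o(L)$ is positive, one calls $L$ a {\it jumping line} of order $o(L)$.

Schwarzenberger found that the jumping lines of a non-stable rank two bundle on $\PP^2$ form a union of pencils, see \cite[Proposition 10]{Sch}. For non-stable bundles coming from nearly free curves, Marchesi and Vall\`es \cite{MV} showed that there is a single pencil. Dimca and Sticlaru \cite{DSt} treated all reduced curves. To a syzygy of degree $r$ they attached an explicit {\it Bourbaki ideal}, defining a finite scheme $Z\subset X$, and for $2r<d$ they proved that
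$$(d_1^L,d_2^L)=(r-m_L,\ d-1-r+m_L),\qquad m_L=\operatorname{length}(Z\cap L).$$
They also showed that $m_L\le r$, that the number of pencils is at most the dimension $\nu(C)$ of the middle piece of the Jacobian module, and that lines missing $Z$ do not jump when $2r=d$. These statements, \cite[Theorems 5.4 and 5.10]{DSt}, make up the theorem which we reprove here in full, as Theorem \ref{thmMain}.

In section 2 we express the Bourbaki ideal through the vector product of syzygies, a device due to du Plessis and Wall \cite{dPW}. {\it Everything we need about this ideal comes from the expansion of a double vector product.} In section 3 we identify the middle pieces of the Jacobian module with the space of functions on $Z$. This gives $\deg Z=\nu(C)$ {\it without computing either number}. In section 4 we prove the theorem. On a line, the minimal syzygy is a pair of binary forms whose greatest common divisor cuts out $Z\cap L$, and {\it one of the two forms has degree at most zero}. Remark \ref{rkCompare} compares this with the earlier arguments.

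The last two sections are not needed for the proof. In section 5 we recover the structure theorem for the Bourbaki ideal \cite[Theorem 5.1]{DSt}, revisited by Jardim, Nasrollah Nejad and Simis in \cite{JNS}, as well as \cite[Theorem 3.2 and Corollary 3.3]{DSt} on the Jacobian module. In section 6 we treat by hand two examples which were computed by machine in \cite{DSt}.

\section{Preliminaries}

The proof of Theorem \ref{thmMain} relies only on the following textbook facts. The first two are already needed to define the splitting type.

\begin{enumerate}
\item[(F1)] The local ring $\OO_{X,p}$ at a closed point is regular of dimension two. Hence it is factorial, and the kernel of a map between free $\OO_{X,p}$-modules of finite rank is free, see \cite[Chapter 19]{Eis}.
\item[(F2)] A vector bundle on $\PP^1$ is a direct sum of line bundles, see \cite[Chapter I, Theorem 2.1.1]{OSS}.
\item[(F3)] One has $H^0(\OO_X(k))=S_k$ and $H^1(\OO_X(k))=0$ for all $k$, and $H^2(\OO_X(k))=0$ for $k\ge-2$. The saturation of a homogeneous ideal $I\subset S$ is $\bigoplus_kH^0(\widetilde I(k))$. See \cite[Theorem III.5.1 and Exercise II.5.10]{Ha}.
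\end{enumerate}

Let $R$ be either $S$ or a local ring $\OO_{X,p}$. In the second case, forms are dehomogenized with respect to a coordinate not vanishing at $p$. Set
$$M=\{\sigma\in R^3:\sigma\cdot\nabla f=0\}.$$
Thus $M$ is either $AR(f)$ or the stalk $E_{C,p}$, and the latter is free of rank two by (F1). Call a vector in $R^3$ {\it primitive} if its components have no common irreducible factor. The vector $\nabla f$ is primitive, since a reduced curve has finitely many singular points. For $a,b,c\in R^3$ one has
\begin{equation}\label{eqTriple}
a\times(b\times c)=(a\cdot c)\,b-(a\cdot b)\,c.
\end{equation}
Moreover,
\begin{equation}\label{eqPrim}
\text{if $a$ is primitive and $a\times b=0$, then $b\in Ra$.}
\end{equation}
Indeed, $b=\lambda a$ for a fraction $\lambda$, whose denominator in lowest terms divides every component of $a$.

\begin{lem}\label{lemBracket}
The equation $\sigma\times\sigma'=[\sigma,\sigma']\,\nabla f$ defines an alternating bilinear form $M\times M\to R$ with the following properties.
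\begin{enumerate}
\item $[\sigma,\nabla f\times w]=\sigma\cdot w$ for all $\sigma\in M$ and $w\in R^3$.
\item If $\sigma_1,\sigma_2$ is a basis of $M$, then $[\sigma_1,\sigma_2]$ is a unit.
\end{enumerate}
\end{lem}

Claim (2) is a version of one half of Saito's criterion \cite{Sa}.

\begin{proof}
By \eqref{eqTriple} we have $\nabla f\times(\sigma\times\sigma')=0$, so the bracket exists by \eqref{eqPrim}. Claim (1) is \eqref{eqTriple} for the vectors $\sigma,\nabla f,w$. In (2), the element $[\sigma_1,\sigma_2]$ divides every bracket. By (1), it then divides every component of every element of $M$. Since $(f_y,-f_x,0)$ and $(f_z,0,-f_x)$ lie in $M$ and $\nabla f$ is primitive, it is a unit.
\end{proof}

On $AR(f)$, the bracket of syzygies of degrees $k$ and $l$ has degree $k+l-d+1$. It therefore induces a pairing
\begin{equation}\label{eqPairing}
E_C\otimes E_C\to\OO_X(1-d),
\end{equation}
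which is nondegenerate on every fiber by Lemma \ref{lemBracket} (2).

Choose now a nonzero syzygy $\rho_1=(a_1,b_1,c_1)$ of degree $r$. It is primitive, as otherwise division by a common factor would lower its degree. For $\rho\in AR(f)$, let $\Delta(\rho)$ be the determinant with rows $(x,y,z)$, $\rho_1$, $\rho$. The {\it Bourbaki ideal} $B=B(C,\rho_1)$ of \cite{DSt} consists of all quotients $\Delta(\rho)/f$. Euler's formula gives
$$\Delta(\rho)=(x,y,z)\cdot(\rho_1\times\rho)=d\cdot f\cdot[\rho_1,\rho],$$
and so
$$B=\{[\rho_1,\rho]:\rho\in AR(f)\}.$$
Let $Z=Z(C,\rho_1)$ be the subscheme of $X$ defined by $B$, let $\I$ be its ideal sheaf, and let $m_L$ be the length of the scheme $Z\cap L$.

\begin{cor}\label{corFinite}
The ideal $B$ contains $a_1,b_1,c_1$. Hence $Z$ is finite, possibly empty, and $m_L\le r$ for every line $L$.
\end{cor}

\begin{proof}
The first claim is Lemma \ref{lemBracket} (1) for $\sigma=\rho_1$. The forms $a_1,b_1,c_1$ of degree $r$ have no common factor. So they have finitely many common zeros, and one of them does not vanish identically on $L$.
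\end{proof}

By \eqref{eqPrim}, the kernel of $[\rho_1,\cdot\,]$ is $S\rho_1$. In other words, the sequence
\begin{equation}\label{eqBourbaki}
0\to S(-r)\xrightarrow{\ \rho_1\ }AR(f)\xrightarrow{[\rho_1,\cdot\,]}B(r-d+1)\to0
\end{equation}
is exact, and so is its sheafification
\begin{equation}\label{eqSheaf}
0\to\OO_X(-r)\to E_C\to\I(r-d+1)\to0.
\end{equation}

\section{On the middle degrees of the Jacobian module}

Write $\wJ_f$ for the saturation of the ideal $J_f=(f_x,f_y,f_z)$. The {\it Jacobian module} is $N(f)=\wJ_f/J_f$. We put
$$n(f)_j=\dim N(f)_j,\qquad T=3(d-2),\qquad \nu(C)=n(f)_{\lfloor T/2\rfloor}.$$

\begin{prop}\label{propN}
For $j\ge d+r-3$ and $t=j-2d+r+2$, there are isomorphisms
$$N(f)_j\simeq\coker\{S_t\to H^0(\OO_Z(t))\},$$
compatible with multiplication by forms. In particular, $\nu(C)=\deg Z$ if $2r\le d$.
\end{prop}

\begin{proof}
Let $\J$ be the ideal sheaf of $J_f$. By the definition of $E_C$, the sequence
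\begin{equation}\label{eqJac}
0\to E_C\to\OO_X^3\to\J(d-1)\to0
\end{equation}
is exact. Apply (F3) to the cohomology sequences of \eqref{eqJac}, of \eqref{eqSheaf} and of $0\to\I\to\OO_X\to\OO_Z\to0$, in this order. We get
$$N(f)_j\simeq H^1(E_C(j-d+1))\simeq H^1(\I(t))\simeq\coker\{S_t\to H^0(\OO_Z(t))\}.$$
The bound on $j$ is used only in the middle step, where it gives $H^2(\OO_X(j-d+1-r))=0$. All the maps commute with multiplication by forms.

If also $j\le2d-r-3$, then $t<0$, so $S_t=0$ and $n(f)_j=\deg Z$. For $2r\le d$, the interval $[d+r-3,\,2d-r-3]$ is nonempty with midpoint $T/2$, and hence contains $\lfloor T/2\rfloor$.
\end{proof}

The first of the three isomorphisms, which holds for every $j$, is due to Sernesi, see \cite[Proposition 2.1]{Se}.

\section{Jumping lines and the Bourbaki ideal}

\begin{thm}\label{thmMain}
Assume that the reduced curve $C$ satisfies $2r\le d$, and let $L$ be any line. Then $m_L\le r$, and the splitting type of $E_C$ along $L$ is, up to order,
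$$(r-m_L,\ d-1-r+m_L).$$
In particular, a line disjoint from $Z$ does not jump. Moreover, the following hold.
\begin{enumerate}
\item If $2r<d$, then $d_1^L=r-m_L$ and $o(L)=m_L$. The jumping lines are exactly the lines meeting $Z$. In the dual plane they form an arrangement of at most $\nu(C)$ lines, dual to the points of $Z$.
\item If $2r=d$, then $o(L)=\max(m_L-1,0)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $i=1,2$, let $e_i$ be the section of $E_C(d_i^L)|_L$ which generates the $i$-th summand of the splitting. Since \eqref{eqPairing} is nondegenerate, $[e_1,e_2]$ is a nowhere vanishing section of $\OO_L(d_1^L+d_2^L-d+1)$. Hence
\begin{equation}\label{eqSum}
d_1^L+d_2^L=d-1,
\end{equation}
and we may rescale $e_1$ so that $[e_1,e_2]=1$. Write
$$\rho_1|_L=g_1e_1+g_2e_2,$$
where $g_i$ is a binary form of degree $r-d_i^L$, a form of negative degree being zero. The ideal of $Z$ is the image of $[\rho_1,\cdot\,]$, so the ideal of $Z\cap L$ on $L$ is generated by $[\rho_1,e_2]=g_1$ and $[\rho_1,e_1]=-g_2$. As $Z$ is finite, these forms are not both zero, and
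\begin{equation}\label{eqGcd}
m_L=\deg\gcd(g_1,g_2).
\end{equation}
Now $2d_2^L\ge d-1\ge2r-1$, that is, $d_2^L\ge r$. Thus $g_2$ is either zero or a nonzero constant. In the first case $m_L=\deg g_1=r-d_1^L$. In the second case $m_L=0=r-d_2^L$. Together with \eqref{eqSum}, this gives the splitting type.

A generic line misses $Z$. So $d_1^{L_0}$ equals $r$ if $2r<d$ and $r-1$ if $2r=d$, and the formulas for $o(L)$ follow. Finally, $m_L\le r$ by Corollary \ref{corFinite}, and $Z$ has at most $\deg Z=\nu(C)$ points by Proposition \ref{propN}.
\end{proof}

The equalities \eqref{eqSum} and \eqref{eqGcd} did not use the assumption $2r\le d$. They yield the following estimate, whose case $m_L=0$, $2r>d$ is the bound $d_1^L\ge d-1-r$ of \cite[Theorem 5.7]{DSt}.

\begin{cor}\label{corStable}
For every reduced curve $C$ and every line $L$, one has
$$\min(r-m_L,\ d-1-r+m_L)\le d_1^L\le r-m_L.$$
\end{cor}

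\begin{proof}
If $g_2=0$, then $d_1^L=r-m_L$. Otherwise $m_L\le r-d_2^L\le r-d_1^L$, and we conclude by \eqref{eqSum}.
\end{proof}

\begin{rk}\label{rkCompare}
The idea of restricting a section of minimal degree to lines is classical, and is common to all the proofs we know. The proof in \cite{DSt} treats the lines missing $Z$ by the vanishing of an Ext group. For the other lines it computes $\I\otimes\OO_L$ from local resolutions, and then proves two opposite inequalities, one from the locally free part of this sheaf and one from its torsion. It also calls on the structure theorem for $B$, on the results of \cite{AD} about splitting types, and on formulas expressing $\deg Z$ and $\nu(C)$ through the Tjurina number. The arguments in \cite[Section 2]{MV} likewise go through Ext groups and the restriction of $\I$.

A standard shortcut is to divide the restricted section by its zeros and to split the resulting extension of line bundles, again by the vanishing of an Ext group. This takes as known the first Chern class of $E_C$ and the fact that $B$ defines the zero scheme of the section, and it says nothing about $\nu(C)$. Above, both of these inputs are read off from Lemma \ref{lemBracket}, and no extension has to be split. Chern classes, Tjurina numbers and duality play no part.
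\end{rk}

\section{Further properties of the Bourbaki ideal and of the Jacobian module}

The curve $C$ is {\it free} if $AR(f)$ is a free module. It is {\it nearly free} if $AR(f)$ is minimally generated by homogeneous syzygies $\sigma_1,\sigma_2,\sigma_3$, with $\deg\sigma_1\le\deg\sigma_2=\deg\sigma_3$, such that $\ell_2\sigma_2+\ell_3\sigma_3\in S\sigma_1$ for some independent linear forms $\ell_2,\ell_3$. The global Tjurina number $\tau(C)$ is the length of $\OO_X/\J$. The next statement, together with \eqref{eqBourbaki}, recovers \cite[Theorem 5.1]{DSt}.

\begin{thm}\label{thmB}
The following hold for every reduced curve $C$.
\begin{enumerate}
\item The ideal $B$ is saturated, $Z$ is a local complete intersection, and
$$\deg Z=(d-1)^2-r(d-1-r)-\tau(C).$$
\item $C$ is free exactly when $B=S$.
\item $C$ is nearly free exactly when $Z$ is one reduced point.
\item If $\dim AR(f)_r=1$, then $B$ is independent of $\rho_1$. This is the case when $2r<d$ and $C$ is not free.
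\end{enumerate}
\end{thm}

The degree count below is essentially that of \cite[Theorem 2.1]{JNS}.

\begin{proof}
(1) By \eqref{eqJac} we have $H^0(E_C(k))=AR(f)_k$. By \eqref{eqSheaf} and (F3), this space maps onto $H^0(\I(k+r-d+1))$, so $B$ is saturated. Each $\I_p$ is a quotient of $E_{C,p}$, and hence is generated by two elements. Put $s=d-1-r$, and compute $\chi(E_C)$ from both \eqref{eqSheaf} and \eqref{eqJac}. Since $\chi(\OO_X(k))=1+(k^2+3k)/2$, we find
\begin{align*}
\deg Z+\tau(C)&=\chi(\OO_X(-r))+\chi(\OO_X(-s))+\chi(\OO_X(r+s))-3\\
&=(r+s)^2-rs.
\end{align*}

(2) If $B=S$, then \eqref{eqBourbaki} splits. If $AR(f)$ is free, then $\rho_1$, being of least degree, belongs to a basis, and $B=S$ by Lemma \ref{lemBracket} (2).

(3) Let $C$ be nearly free. By (1), $\deg Z$ does not depend on $\rho_1$, so we may take $\rho_1=\sigma_1$. Then $B$ is generated by the forms $h_i=[\sigma_1,\sigma_i]$ for $i=2,3$. They satisfy $\ell_2h_2+\ell_3h_3=0$, and they are coprime because $Z$ is finite. Hence $B=(\ell_2,\ell_3)$ and $\deg Z=1$.

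Conversely, let $Z$ be a reduced point. By (1), $B=(\ell,\ell')$ for independent linear forms $\ell,\ell'$. Lift them in \eqref{eqBourbaki} to syzygies $\sigma_2,\sigma_3$ of degree $d-r$. This degree is at least $r$, by the definition of $r$. Then $\rho_1,\sigma_2,\sigma_3$ generate $AR(f)$, and $\ell'\sigma_2-\ell\sigma_3\in S\rho_1$. The generating set is minimal, since $AR(f)$ has rank two and is not free by (2).

(4) The first claim is clear. For the second, \eqref{eqBourbaki} gives $\dim AR(f)_r=1+\dim B_{2r-d+1}$, and a proper homogeneous ideal is zero in degrees at most $0$.
\end{proof}

\begin{cor}\label{corHilbert}
The following hold for every reduced curve $C$.
\begin{enumerate}
\item For $j\ge d+r-3$, one has
$$n(f)_j=n(f)_{T-j}=\deg Z-\dim(S/B)_{j-2d+r+2}.$$
\item Let $d+r-3\le i<j\le2d-r-3$ and $h\in S_{j-i}$. Multiplication by $h$ is an isomorphism $N(f)_i\to N(f)_j$ if and only if $h$ vanishes at no point of $Z$.
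\end{enumerate}
\end{cor}

\begin{proof}
As $B$ is saturated, the kernel of $S_t\to H^0(\OO_Z(t))$ is $B_t$, so Proposition \ref{propN} gives the value of $n(f)_j$. The pairing \eqref{eqPairing} shows that $E_C^\vee\simeq E_C(d-1)$. Serre duality \cite[Corollary III.7.7]{Ha} then reads $h^1(E_C(k))=h^1(E_C(d-4-k))$, that is, $n(f)_j=n(f)_{T-j}$.

In the range of (2), Proposition \ref{propN} identifies the map with multiplication by $h$ on the product of the Artinian local rings $\OO_{Z,p}$. It is bijective exactly when $h$ is a unit in each of them.
\end{proof}

\begin{rk}
Let $2r<d$. Then claim (1) determines the whole Hilbert function of $N(f)$. It equals $\nu(C)$ on the interval $[d+r-3,\,2d-r-3]$, and for $e=0,1,2$ we get
$$n(f)_{d+r+e-5}=n(f)_{2d-r-e-1}=\nu(C)-\frac{(e-2)(e-3)}{2}+\dim B_{1-e}.$$
Since $B_{-1}=0$, and $B_0\ne0$ exactly for free curves, this is \cite[Theorem 3.2]{DSt}. Claim (2), applied to a power of a generic linear form, is \cite[Corollary 3.3]{DSt}. For the link between Lefschetz elements and jumping lines of general rank two bundles on $\PP^2$, see Marangone \cite{Ma}.
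\end{rk}

\section{Two examples}

The equation $\rho_1\times\rho=[\rho_1,\rho]\nabla f$ and Corollary \ref{corFinite} give
$$J_f\cdot B\subset(a_1,b_1,c_1)\subset B.$$
The second inclusion is noted, for the radicals, in \cite{JNS}. It follows that, away from the singular points of $C$, the scheme $Z$ is cut out by the components of $\rho_1$. This is enough to settle \cite[Examples 6.2 and 6.5]{DSt}.

\begin{ex}
Take $f=x^5+y^5+(x^4+y^4)z$, and set $u=5x+4z$, $w=5y+4z$. Then $\nabla f=(x^3u,\,y^3w,\,x^4+y^4)$, and $\rho_1=(xw,\,yu,\,-uw)$ is a primitive syzygy of degree $2$. Its bracket with a syzygy of lower degree has negative degree, so such a syzygy is zero by \eqref{eqPrim}. Hence $r=2$.

The components of $\rho_1$ define the three reduced points $(1:0:0)$, $(0:1:0)$ and $(4:4:-5)$, at which $f_z\ne0$. So these points form $Z$, and $\nu(C)=3$. They are the vertices of the triangle $zuw=0$. By Theorem \ref{thmMain}, the splitting type is $(0,4)$ on the three sides, $(1,3)$ on the other lines through a vertex, and $(2,2)$ on all remaining lines.
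\end{ex}

\begin{ex}
Take the Zariski sextic $f=(x^2+y^2)^3+(y^3+z^3)^2$. The primitive syzygy $\rho_1=(yz^2,\,-xz^2,\,xy^2)$ vanishes exactly at the three coordinate points, none of which is on $C$. Its bracket with a syzygy of degree at most $2$ has degree at most $0$ and vanishes at these points, so it is zero. As before, we get $r=3=d/2$.

The scheme $Z$ has local ideals $(y^2,z^2)$ at $(1:0:0)$, $(x,z^2)$ at $(0:1:0)$ and $(x,y)$ at $(0:0:1)$. Hence $\nu(C)=4+2+1=7$. We have $m_L=3$ for the three coordinate lines, $m_L=2$ for the other lines through $(1:0:0)$, and $m_L\le1$ otherwise. By Theorem \ref{thmMain} (2), the jumping lines are the lines through $(1:0:0)$ together with the line $x=0$. The coordinate lines have order $2$, and the others have order $1$.
\end{ex}

\begin{thebibliography}{00}

\bibitem{AD} T. Abe, A. Dimca, On the splitting types of bundles of logarithmic vector fields along plane curves, \textit{Internat. J. Math.} \textbf{29} (2018), 1850055.

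\bibitem{DSt} A. Dimca, G. Sticlaru, On the jumping lines of bundles of logarithmic vector fields along plane curves, \textit{Publ. Mat.} \textbf{64} (2020), arXiv:1804.06349. Statements are numbered as in the arXiv version.

\bibitem{dPW} A. A. du Plessis, C. T. C. Wall, Application of the theory of the discriminant to highly singular plane curves, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{126} (1999), 259--266.

\bibitem{Eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{Ha} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{JNS} M. Jardim, A. Nasrollah Nejad, A. Simis, The Bourbaki degree of plane projective curves, \textit{Trans. Amer. Math. Soc.} \textbf{377} (2024), arXiv:2308.11467.

\bibitem{Ma} E. Marangone, The non-Lefschetz locus of vector bundles of rank 2 over $\PP^2$, arXiv:2110.02377.

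\bibitem{MV} S. Marchesi, J. Vall\`es, Nearly free curves and arrangements: a vector bundle point of view, arXiv:1712.04867.

\bibitem{OSS} C. Okonek, M. Schneider, H. Spindler, \emph{Vector Bundles on Complex Projective Spaces}, Progress in Mathematics 3, Birkh\"auser, 1980.

\bibitem{Sa} K. Saito, Theory of logarithmic differential forms and logarithmic vector fields, \textit{J. Fac. Sci. Univ. Tokyo} \textbf{27} (1980), 265--291.

\bibitem{Sch} R. L. E. Schwarzenberger, Vector bundles on algebraic surfaces, \textit{Proc. London Math. Soc.} \textbf{11} (1961), 601--622.

\bibitem{Se} E. Sernesi, The local cohomology of the Jacobian ring, \textit{Doc. Math.} \textbf{19} (2014), 541--565.

\end{thebibliography}

\end{document}
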